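# Mass-imbalanced atom pair in a box: Exact high-energy statistics and a spectral criterion for integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two atoms with contact coupling $g$ in a hard-wall trap are Bethe-solvable at the mass ratios $\eta=1,1/3,3$. Numerical work has proposed the sign of the Brody parameter as a test that singles out these ratios. We determine the high-energy spectrum rigorously for every $\eta$ and every finite $g$. The level shifts $[E_n(g)-E_n(0)]/g$ have an explicit limit law that does not depend on $g$. Its variance is at least $1/4$ at the three solvable ratios and at most $1/6$ at all others. The probability density on the line $x_1=x_2$ obeys the same law, so the test can also be read from the wavefunctions. The spacing distribution, in contrast, fails as a test at high energy. The levels cluster completely for every rational $\eta$, and their pair correlation is Poissonian for every Diophantine $\eta$. In the latter case almost all eigenstates approach free product states.

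## I. Introduction

Level statistics are the usual diagnostic of quantum integrability. Generic integrable systems are expected to show Poisson statistics [1], and chaotic systems level repulsion [2]. Two contact-interacting atoms in a one-dimensional box are a simple testing ground. The equal-mass problem was solved by Gaudin [3], and the mass ratios $3$ and $1/3$ by Liu *et al.* [4]. The latter solution was explained by the asymmetric Bethe ansatz [5]. We call $\eta=1,1/3,3$ the integrable ratios.

Lang *et al.* [6] diagonalized this model for a finite list of mass ratios and up to 5000 levels. They found a negative Brody parameter $\omega$ at the integrable ratios and a positive one elsewhere, and proposed $\omega=0$ as a critical line. They also trained a neural network to distinguish the two classes from probability densities. On the other hand, Jackson *et al.* [5] observed near-crossings that weaken the spacing test. Olshanii *et al.* [7] found numerically, in a different few-body model, that level repulsion fades at high energy. To our knowledge, no asymptotic statistics have been derived for the model of Ref. [6] at general $\eta$.

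The closest rigorous results concern separable problems. Eskin, Margulis and Mozes proved Poisson pair correlation for Diophantine rectangles [8]. Rudnick, Wigman and Yesha studied the level shifts caused by a Robin boundary condition [9], and Rudnick and Wigman transferred the result of Ref. [8] to Robin rectangles [10]. We borrow from them the strategy of comparing with the free spectrum. Separating resonant from non-resonant states is also standard for smooth potentials on tori [11]. Our problem is not separable, however, and the matrix elements of its potential do not decay.

We have two aims. The first is to replace the numerical critical line by a criterion that is proved for all real mass ratios and all nonzero couplings. The second is to decide whether the other ratios are chaotic at high energy. Both follow from an explicit effective Hamiltonian whose levels agree with the true ones on average, to within a vanishing fraction of the mean spacing.

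Section II introduces the model and a uniform bound on the interaction. Section III treats first the energy levels and then the wavefunctions. Section IV summarizes the results and their limits.

## II. Model

We use the units of Ref. [6]: $\hbar=1$, box length 1, $m_1=1+\eta$ and $m_2=1+1/\eta$. The Hamiltonian is

$$H=-\frac{\partial_{x_1}^2}{2m_1}-\frac{\partial_{x_2}^2}{2m_2}+g\,\delta(x_1-x_2)=H_0+gT^\dagger T, \tag{1}$$

where $(T\phi)(x)=\phi(x,x)$ and $g$ has either sign. It is defined as a quadratic form on $H^1_0((0,1)^2)$. The free states $u=(i,j)$, with $i,j\ge1$, are

$$\psi_u=2\sin(i\pi x_1)\sin(j\pi x_2),\qquad \varepsilon_u=\frac{\pi^2(i^2+\eta j^2)}{2(1+\eta)} .$$

We write $E_n$ and $\varepsilon_n$ for the ordered eigenvalues of $H$ and $H_0$, with multiplicity. The mean spacing is $\bar s=2\pi\sqrt\eta/(1+\eta)$.

The natural parameter is

$$\kappa=\frac{1-\eta}{1+\eta}\in(-1,1).$$

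For rational $\eta$, let $q$ be the reduced denominator of $\kappa$. **The integrable ratios are exactly those with $q\le2$.**

Let $\|x\|$ denote the distance to the nearest integer. We call $\eta$ *Diophantine* if $\|m\eta\|\ge{\rm const}\cdot m^{-\gamma}$ for some $\gamma$ and all $m\ge1$. We call it of *Roth type* if this holds for every $\gamma>1$. Almost all numbers and all algebraic irrationals are of Roth type. Both properties pass from $\eta$ to $\kappa$.

The interaction has a simple structure, because

$$T\psi_u=\cos[(i-j)\pi x]-\cos[(i+j)\pi x].$$

In the orthonormal basis $e_0=1$, $e_m=\sqrt2\cos m\pi x$, the state $u$ therefore *touches* just two *modes*, $m=|i-j|$ and $m=i+j$. We write $u\sim m$. The amplitudes are $1/\sqrt2$ and $-1/\sqrt2$ respectively, except that the amplitude on mode $0$ is 1.

Put $(a,b)=(i+j,i-j)$ and $c=\pi^2/8$, so that $\varepsilon_u=c(a^2+b^2+2\kappa ab)$. Identify $(a,b)$ with $(b,a)$, $(-a,-b)$ and $(-b,-a)$. Every integer pair with $a\equiv b \pmod 2$ and $|a|\ne|b|$ then represents one state. The states touching $m$ are the pairs $(m,b)$, and

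$$\varepsilon(m,b)=c\,[\,y^2+(1-\kappa^2)m^2\,],\qquad y=b+\kappa m, \tag{2}$$

$$\varepsilon(m,b)-\varepsilon(m,b-2h)=\tfrac{\pi^2}{2}\,h(y-h). \tag{3}$$

For fixed $m$, the variable $y$ runs through a progression of step 2. At most two states of a given energy touch the same mode. They are related by the collision map $b\mapsto-b-2\kappa m$, which preserves parity only if $\kappa m\in\mathbb Z$.

Define a matrix $D$ with $D_{uu}=1$. For $u\ne v$ set $D_{uv}=\langle T\psi_u,T\psi_v\rangle$ if $\varepsilon_u=\varepsilon_v$, and $D_{uv}=0$ otherwise. The moduli of the off-diagonal entries in a row sum to at most 1, so $0\le D\le2$. The effective Hamiltonian is

$$H_*=H_0+gD,$$

with ordered eigenvalues $\lambda_n$. It commutes with $H_0$. For irrational $\eta$ the free spectrum is simple, so $D=1$ and $\lambda_n=\varepsilon_n+g$.

**Lemma 1.** *For all real $E$ and all $M\ge1$,*

$$\|T\phi\|^2\le 9M^{-1/2}\langle\phi,(|H_0-E|+M)\phi\rangle. \tag{4}$$

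*Moreover, $|E_n-\varepsilon_n|\le M_0:=1+81g^2$ for all $n$.*

*Proof.* By Eq. (2), at most $2+\sqrt{2r}$ states touching $m$ lie within distance $r$ of $E$. Hence

$$\sum_{u\sim m}\frac1{|\varepsilon_u-E|+M}\le\int_0^\infty\frac{2+\sqrt{2r}}{(r+M)^2}\,dr\le\frac92M^{-1/2}. \tag{5}$$

Apply the Cauchy–Schwarz inequality with weights $|\varepsilon_u-E|+M$ to each component $(T\phi)_m$, and sum over $m$. Since each state touches two modes, Eq. (4) follows.

Taking $M=M_0$ and $E=\varepsilon_n$ gives $|g|T^\dagger T\le|H_0-\varepsilon_n|+M_0$. Thus $H\le\varepsilon_n+M_0$ on the span of the first $n$ free states. Likewise $H\ge\varepsilon_n-M_0$ on the orthogonal complement of the first $n-1$. The min–max principle completes the proof. ∎

The reflection $(x_1,x_2)\mapsto(1-x_1,1-x_2)$ splits the problem into sectors of even and odd $i+j$. Lemmas 1 and 2 and Theorem 1 hold in each sector with the same proofs.

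## III. Methods and results

### A. Energy levels

#### 1. Reduction to the effective Hamiltonian

We compare the staircase functions $N(E)$ and $N_*(E)$, which count the levels $\le E$ of $H$ and $H_*$. Fix $g\neq0$ and $M\ge\max(1,4|g|)$, and make the following definitions.

- The *window* at $E$ consists of the states with $|\varepsilon_u-E|\le M$. Its projector is $P$.
- A state $u$ is *irregular* if $i=j$, or if it shares a mode with some $v$ such that $0<|\varepsilon_u-\varepsilon_v|\le2M$. Let $B(E)$ count the irregular states in the window, and $I(X)$ those of energy $\le X$.
- Let $S_m=\sum|\varepsilon_v-E|^{-1}$, summed over the states $v\sim m$ outside the window, and put $\theta_m=8|g|S_m$. A mode is *grazing* if $\theta_m>1$. Let $G(E)$ count the grazing modes.

Finally, put

$$\sigma_u=\sum_{m\sim u}\ \sum_{v\sim m,\ \varepsilon_v\ne\varepsilon_u}\frac1{M+|\varepsilon_v-\varepsilon_u|},\qquad d_u=\min(2|g|,\,24g^2\sigma_u).$$

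Let $\hat d={\rm diag}(d_u)$, and let $N_\pm$ be the staircase of $H_*\pm\hat d$. By Eq. (5), both $S_m$ and $\sigma_u$ are at most $9M^{-1/2}$.

**Lemma 2.** *For every $E$,*

$$|N(E)-N_*(E)|\le N_-(E)-N_+(E)+B(E)+2G(E). \tag{6}$$

*Proof.* Write $\alpha_m=(TP\phi)_m$ and $\beta_m=(TP^\perp\phi)_m$. Consider the subspace $\mathcal L$ on which $\phi_u=0$ for all irregular $u$ in the window and $\alpha_m=\beta_m=0$ for all grazing $m$. Its codimension is at most $B+2G$.

For a non-grazing mode,

$$\big||\alpha_m+\beta_m|^2-|\alpha_m|^2\big|\le\theta_m|\alpha_m|^2+2|\beta_m|^2/\theta_m .$$

By Cauchy–Schwarz, $|\beta_m|^2\le S_m\sum|\varepsilon_v-E||\phi_v|^2$, where the sum is the one defining $S_m$. Summing over non-grazing modes gives

$$|g|\sum_m 2|\beta_m|^2/\theta_m\le\tfrac12\langle P^\perp\phi,|H_0-E|P^\perp\phi\rangle .$$

Two regular states in the window that share a mode have equal energy. On $\mathcal L$ it follows that

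$$\|TP\phi\|^2=\langle P\phi,DP\phi\rangle,\qquad |\alpha_m|^2\le\sum_{u\sim m}|(P\phi)_u|^2 .$$

If $u$ is in the window and $v$ is not, then $M+|\varepsilon_v-\varepsilon_u|\le3|\varepsilon_v-E|$. Hence $\sum_{m\sim u}S_m\le3\sigma_u$. Together with $\theta_m\le1$, this gives

$$|g|\sum_m\theta_m|\alpha_m|^2\le\langle P\phi,\hat dP\phi\rangle .$$

On $\mathcal L$ we therefore have $\mathcal A_-\le H-E\le\mathcal A_+$, where

$$\mathcal A_\pm=P(H_*\pm\hat d-E)P+P^\perp\big(H_0-E\pm\tfrac12|H_0-E|\big)P^\perp .$$

Now $\|gD\pm\hat d\|\le4|g|\le M$. On each eigenspace of $H_0$ outside the window, $\mathcal A_\pm$ and $H_*\pm\hat d-E$ are thus definite and of the same sign. The maximal dimension of a subspace on which $\mathcal A_\pm\le0$ is therefore $N_\pm(E)$. Intersecting with $\mathcal L$ gives

$$N_+-B-2G\le N\le N_-+B+2G .$$

Since also $N_+\le N_*\le N_-$, Eq. (6) follows. ∎

**Theorem 1.** *For every $\eta>0$ there is a function $\tau_\eta(K)\to0$ such that, for $K\ge2$ and $|g|\le K^{1/4}$,*

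$$\frac1K\sum_{n\le K}|E_n-\lambda_n|\le(1+g^2)\,\tau_\eta(K). \tag{7}$$

*One can take $\tau_\eta=O(K^{-1/2}\log^2K)$ for rational $\eta$. For $\eta$ of Roth type one can take $\tau_\eta=O(K^{-1/2+\epsilon})$, with any $\epsilon>0$.*

In these two cases the error vanishes even for couplings as large as $K^{1/4-\epsilon}$.

*Proof.* Constants in this proof do not depend on $g$ or $M$. Let $\Sigma(X)=\sum_{\varepsilon_u\le X}\sigma_u$, evaluated at $M=1$. It bounds the same sum for every $M\geq1$.

*Step 1: the size of $\Sigma$.* By Eq. (3), $\Sigma(X)$ is at most the sum of $(1+|h||y-h|)^{-1}$ over $m,|y|\le Y=C\sqrt X$ and integers $h\ne0,y$.

For each $(m,y)$, the terms with $|y-h|>1/2$ sum to $O(\log(2+|y|)/(1+|y|))$. In the other terms $|y-h|=\|\kappa m\|\ne0$, and $m$ and $h$ determine $y$. Therefore

$$\Sigma(X)\le C\sqrt X\log^2X+2\sum_{\substack{m\le Y\\ \kappa m\notin\mathbb Z}}\ \sum_{h=1}^{Y+1}\frac1{1+h\|\kappa m\|}. \tag{8}$$

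The inner sum is at most $C\log X/\|\kappa m\|$. There are three cases.

- For rational $\eta$ we have $\|\kappa m\|\ge1/q$, so $\Sigma=O(\sqrt X\log^2X)$.
- For Roth type, the points $\kappa m$ mod 1 with $0\le m\le Y$ are separated by ${\rm const}\cdot Y^{-1-\epsilon}$. Hence $\sum_m\|\kappa m\|^{-1}=O(Y^{1+\epsilon}\log Y)$ and $\Sigma=O(X^{1/2+\epsilon})$.
- For any irrational $\eta$, equidistribution shows that the $m$ with $\|\kappa m\|\le\zeta$ contribute $O(\zeta X)+o(X)$. The others contribute $O(\sqrt X\log X/\zeta)$. Letting $\zeta\to0$ gives $\Sigma=o(X)$.

An irregular state has $i=j$ or $\sigma_u\ge1/(3M)$. Thus

$$I(X)\le3M\,\Sigma(X)+C\sqrt X. \tag{9}$$

*Step 2: integration of Eq. (6).* Take $M=1+32|g|$, and $X=CK$ with $C$ so large that $E_K,\lambda_K\le X$. This is possible by Lemma 1. Then

$$\sum_{n\le K}|E_n-\lambda_n|\le\int_{-\infty}^X|N-N_*|\,dE .$$

Each eigenspace of $H_0$ contributes the trace of $2\hat d$ on that eigenspace to $\int(N_--N_+)\,dE$. Consequently

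$$\int_{-\infty}^X(N_--N_+)\,dE\le48g^2\,\Sigma(X+M),\qquad\int_{-\infty}^XB\,dE\le2M\,I(X+M).$$

To bound $G$, define $y_0\geq0$ by $cy_0^2=|E-c(1-\kappa^2)m^2|$. For $v\sim m$ we have $|\varepsilon_v-E|\ge c|y^2-y_0^2|$. At most two values of $y$ satisfy $\big||y|-y_0\big|<1$, so

$$S_m\le\frac2M+C\sum_{t\ge1}\frac1{t\max(t,y_0)}\le\frac2M+C\,\frac{\log(2+y_0)}{1+y_0}.$$

Since $16|g|/M\le1/2$, a grazing mode must have $y_0\le C(1+|g|)\log(2+|g|)$. Each mode is therefore grazing only on an energy interval of length $O((1+g^2)\log^2X)$. Only $O(\sqrt X)$ modes are grazing somewhere below $X$.

Adding the three contributions and using Eq. (9), we obtain Eq. (7) with

$$\tau_\eta(K)=C\,[\Sigma(CK)+\sqrt K\log^2K]/K. \qquad ∎$$

#### 2. Level shifts and the integrability criterion

From now on $g\ne0$ is fixed, and constants may depend on it. Define the level shifts

$$\Delta_n=\frac{E_n(g)-E_n(0)}{g}.$$

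Let $\delta_x$ denote the unit mass at $x$. For $0<\rho<1$ define the probability measure

$$\mu_\rho=(1-\rho)^2\sum_{\ell\ge1}\rho^{\ell-1}\sum_{k=1}^{\ell}\delta_{\,1-\cos[k\pi/(\ell+1)]}. \tag{10}$$

This is the known density of states of a randomly cut chain [12]. Here it arises from arithmetic, without any disorder.

**Theorem 2.** *For every $\eta>0$ and $g\ne0$, the distribution of $\Delta_1,\dots,\Delta_K$ converges, with all its moments, to the following law $\nu_\eta$ of mean 1.*

| Mass ratio | $\nu_\eta$ | Variance |
|---|---|---|
| $\eta=1$ | $\frac12\delta_0+\frac12\delta_2$ | $1$ |
| $\eta=1/3,\ 3$ | $\frac16\delta_0+\frac12\delta_1+\frac13\delta_{3/2}$ | $1/4$ |
| rational, $q\ge3$ odd | $\mu_{1/q}$ | $1/(2q)$ |
| rational, $q\ge4$ even | $\frac12\delta_1+\frac12\mu_{2/q}$ | $1/(2q)$ |
| irrational | $\delta_1$ | $0$ |

*In particular, the variance is at least $1/4$ if $\eta\in\{1,1/3,3\}$ and at most $1/6$ otherwise. These three ratios are also the only ones with $\nu_\eta(\{0\})>0$.*

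*Proof.* The shifts are bounded by Lemma 1, so weak convergence suffices. By Theorem 1 we may replace $E_n$ with $\lambda_n$. This settles the irrational case. Let $\eta=\alpha/\beta$ be rational.

*Step 1: almost all free levels are isolated.* Call a level $R$-isolated if no different free level lies within distance $R$. We claim that, for each $R$, the states in $R$-isolated levels have density one.

The free energies are proportional to the integers $F(u)=\beta i^2+\alpha j^2$. It suffices to show, for each integer $h\ne0$, that $F(u)+h$ is a value of $F$ only on a set of density zero.

Take a prime $p\nmid2\alpha\beta h$ for which $-\alpha\beta$ is a quadratic non-residue. A value of $F$ that is divisible by $p$ is divisible by $p^2$. The congruence $F(u)\equiv-h\pmod p$ has $p+1$ solutions, all nonsingular. Hence $p$ divides $F(u)+h$ exactly once on a set of density $(p^2-1)/p^3$, and there $F(u)+h$ is not a value of $F$.

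These events are independent for distinct primes, by the Chinese remainder theorem. Their densities have a divergent sum, by Dirichlet's theorem. This proves the claim.

For $R>4|g|$, the eigenvalues of $H_*$ that come from an $R$-isolated level keep the indices of that level. Multiplicities below energy $X$ are $O(\sqrt X)$, so a level cut by the restriction $n\le K$ is negligible. Thus $\nu_\eta$ is the limiting eigenvalue distribution of $D$.

*Step 2: the blocks of $D$.* Link two states if they have equal energy and share a mode. The blocks of $D$ are the connected components. Extend a state $(a_0,a_1)$ in both directions by

$$a_{k+1}=-2\kappa a_k-a_{k-1}. \tag{11}$$

Suppose $(a_{k-1},a_k)$ is a state. Its only possible partner through the mode $|a_k|$ is $(a_k,a_{k+1})$. This is an integer pair of equal parity exactly when $q\mid a_k$. We may discard states on finitely many lines of the $(a_0,a_1)$ plane, since they have density zero.

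For $q=1$, the states $(i,j)$ and $(j,i)$ have the same image under $T$. They form a block with eigenvalues $0$ and $2$.

For $q=2$, the odd sector has no links and contributes $\frac12\delta_1$. In the even sector all links are present and $a_{k+3}=\pm a_k$. Three states then form the edges of a triangle of modes. On them $\sqrt2\,T$ is the incidence matrix of the triangle, so $D$ has the eigenvalues $0,\frac32,\frac32$.

For $q\ge3$, write $a_k={\rm Re}(Ae^{ik\vartheta})$ with $\cos\vartheta=-\kappa$. Since $2\kappa$ is rational but not an integer, $\vartheta/\pi$ is irrational. Outside finitely many lines, any prescribed finite set of the $|a_k|$ is therefore distinct and nonzero. A component of bounded size is thus a path.

On a path of $\ell$ states, $D$ is tridiagonal with diagonal entries 1 and off-diagonal entries $\pm\frac12$. The signs can be removed by changing signs of basis vectors. The eigenvalues are $1-\cos[k\pi/(\ell+1)]$ for $1\le k\le\ell$.

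*Step 3: the frequency of each path.* For odd $q$ put $r=q$. For even $q$ the odd sector has no links; in the even sector, divide all $a_k$ by 2 and put $r=q/2$. In both cases $2\kappa=z/r$ in lowest terms, and the link condition is $r\mid a_k$. Equivalently, the next term of the sequence is an integer.

Let $\Lambda_n$ be the lattice of solutions of Eq. (11) with $a_0,\dots,a_n\in\mathbb Z$. Then $\Lambda_{n+1}$ is the kernel of the map $\Lambda_n\to\mathbb Z/r\mathbb Z$ that sends a sequence to $a_n$. This map is onto. Indeed, the solution with $a_0=0$ and $a_1=r^{n-1}$ lies in $\Lambda_n$ and has $a_n\equiv(-z)^{n-1}\pmod r$, which is a unit. So $\Lambda_{n+1}$ has index $r$ in $\Lambda_n$.

The shift $k\mapsto k+1$ has determinant 1. Hence the pairs with at least $l$ consecutive links to the left and $l'$ to the right form a sublattice of index $r^{l+l'}$. For odd $q$ this index is odd, so the condition $a_0\equiv a_1\pmod2$ does not alter the relative density.

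Put $\rho=1/r$. By inclusion–exclusion, exactly $l$ and $l'$ links occur with density $(1-\rho)^2\rho^{l+l'}$. These densities sum to 1, so no weight escapes to long paths. The states in paths of size $\ell$ have density $\ell(1-\rho)^2\rho^{\ell-1}$, which gives Eq. (10).

Finally, $\sum_{k=1}^\ell\cos^2[k\pi/(\ell+1)]=(\ell-1)/2$. Hence $\mu_\rho$ has variance $\rho/2$, and the table follows. ∎

As a check, consider the interaction-independent levels at $\eta=1/3$. They are $\frac{\pi^2}2(n_1^2+n_1n_2+n_2^2)$ with $n_2>n_1\ge1$ [5]. Asymptotically $X/(3\sqrt3\pi)$ of them lie below $X$, out of $2X/(\sqrt3\pi)$ levels in total. The ratio is $1/6$, in agreement with the table.

#### 3. Spacings and pair correlation

We use one deep result, Theorem 1.3 of Ref. [8], in the following special case. Let $\eta$ be Diophantine and $\mathcal F=i^2+\eta j^2-i'^2-\eta j'^2$. Let $\Omega\subset\mathbb R^4$ be a bounded star-shaped region with continuous radial function, and let $\Lambda\subset\mathbb Z^4$ be a sublattice of finite index. As $t\to\infty$, the number of points of $\Lambda\cap t\Omega$ with $\mathcal F\neq0$ and $\mathcal F$ in a fixed interval is asymptotic to the corresponding volume divided by the index.

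This yields the Poisson pair correlation of the free levels [8,10]:

$$\frac1K\sum_{n\ne k\le K}f\!\left(\frac{\varepsilon_n-\varepsilon_k}{\bar s}\right)\to\int f(x)\,dx,\qquad f\in C_c^1(\mathbb R). \tag{12}$$

Using the sublattices where $i+j$, $i'+j'$ or both are even, inclusion–exclusion gives Eq. (12) in each parity sector, with spacing $2\bar s$.

**Theorem 3.** *The following statements hold for the full spectrum and for each parity sector.*

*(a) For rational $\eta$ and any $s>0$, the fraction of spacings $E_{n+1}-E_n$ that exceed $s$ tends to zero.*

*(b) For irrational $\eta$,*

$$\frac1K\sum_{n\le K}\big|(E_{n+1}-E_n)-(\varepsilon_{n+1}-\varepsilon_n)\big|\to0 .$$

*The spacing distributions of $H$ and $H_0$ thus have the same limit points.*

*(c) For Diophantine $\eta$, Eq. (12) holds with $E_n$ in place of $\varepsilon_n$.*

*Proof.* For (a) we follow the clustering argument of Ref. [9]. At most $X/R+1$ distinct levels below $X$ are $R$-isolated. By Step 1 above, there are therefore only $o(X)$ distinct free levels below $X$. By Lemma 1, the $E_n\le X$ lie in $o(X)$ intervals of length $2M_0$. Each interval contains the left endpoints of at most $2M_0/s+1$ spacings larger than $s$. This proves (a).

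Part (b) follows directly from Theorem 1.

For (c) we first prove

$$\int_{-\infty}^X|N-N_*|^2\,dE=o(X). \tag{13}$$

Fix $M$ so large that $G=0$ and $d:=216g^2M^{-1/2}\le1$. Then $d_u\le d$, and Lemma 2 gives

$$|N-N_*|\le\#\{u:|\varepsilon_u+g-E|\le d\}+B(E).$$

By Eq. (12), the square of the first term integrates to at most $CdX$, with $C$ independent of $M$. Since $d\to0$ as $M\to\infty$, it remains to show that $\int_{-\infty}^XB^2\,dE=o(X)$ for fixed $M$. Constants in this step may depend on $M$.

An irregular state has a representative $(m,b)$ with either $m=0$ or, by Eq. (3), $|h||y-h|\le M$ for some integer $h\ne0$. Now $\|\kappa m\|\le\min(|h|,|y-h|)$ and $|y|\le|h|+|y-h|$. In both cases it follows that

$$|y|\,\|\kappa m\|\le2M .$$

Let $k$ be an integer nearest to $y$. The pair $(m,k)$ determines the state, and

$$\varepsilon_u=c\,[k^2+(1-\kappa^2)m^2]+O(1).$$

We split the irregular states below $X+M$ into two classes. It suffices to show that each class contains $o(X)$ pairs whose energies differ by at most $2M$.

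- *States with $|k|\le X^{1/8}$.* There are $O(X^{5/8})$ of them. A bounded energy interval allows $O(1)$ values of $m$ for each $k$. This gives $O(X^{3/4})$ pairs.
- *States with $|k|>X^{1/8}$.* Here $\|\kappa m\|=O(X^{-1/8})$. By the Diophantine condition, distinct such $m$ differ by at least ${\rm const}\cdot X^{\xi}$, where $\xi=1/(8\gamma)$. So $m$ takes $O(X^{1/2-\xi})$ values. Pairs with $k^2=k'^2$ have $|m^2-m'^2|=O(1)$ and number $O(X^{1-\xi})$. For the other pairs, given $m$ and $m'$, the difference $k^2-k'^2$ is one of $O(1)$ nonzero integers of size $O(X)$. The divisor bound allows $O(X^\xi)$ solutions, so the total is again $O(X^{1-\xi})$.

This proves Eq. (13).

Now put $N^K=\min(N,K)$ and $N_*^K=\min(N_*,K)$. We may take $f$ even and absorb $\bar s$ into it. The pair sums for $E_n$ and for $\lambda_n=\varepsilon_n+g$ then differ by

$$\iint f(x-x')\,d(N^K-N^K_*)(x)\,d(N^K+N_*^K)(x').$$

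After integration by parts, the modulus of this expression is at most

$$\|N^K-N_*^K\|_2\;\|f'*d(N^K+N_*^K)\|_2 .$$

The first factor is $o(\sqrt K)$ by Eq. (13). The second is $O(\sqrt K)$ by Eq. (12) and the boundedness of the shifts. The difference is therefore $o(K)$. ∎

Theorem 3 covers every mass ratio examined in Ref. [6]. The values on the numerical grid are rational, so their limiting spacing law is $\delta_0$, just as at $\eta=1$ and $1/3$. No parameter of that law can separate the integrable ratios from the others. The remaining values $\tan^2(l\pi/2n)$ are algebraic irrationals. Their pair correlation is Poissonian and shows no level repulsion.

### B. Wavefunctions

Let $\Psi_n$ be any orthonormal eigenbasis of $H$, ordered by energy. A single linear feature of the probability density reproduces the criterion of Theorem 2. It is the contact

$$\mathcal C_n=\int_0^1|\Psi_n(x,x)|^2dx=\|T\Psi_n\|^2 .$$

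**Theorem 4.** *(a) For every $\eta$, the $\mathcal C_n$ are bounded and*

$$\frac1K\sum_{n\le K}|\mathcal C_n-\Delta_n|\to0 .$$

*The contacts therefore have the limit law $\nu_\eta$ and the variance listed in Theorem 2.*

*(b) For Diophantine $\eta$, let $\psi_n$ be the $n$th free product state. Then*

$$\frac1K\sum_{n\le K}|\langle\psi_n,\Psi_n\rangle|^2\to1 .$$

*Proof.* Constants in this proof do not depend on $M$ or $n$. Let $P$ be the window projector at $E=E_n$, and put

$$\chi=P^\perp\Psi_n,\qquad J=\langle\chi,|H_0-E_n|\chi\rangle .$$

Equation (4) gives $\|TP\|^2\le18M^{1/2}$. It also gives $\|T\phi\|^2\le18M^{-1/2}J$ for both $\phi=\chi$ and $\phi={\rm sgn}(H_0-E_n)\chi$. Testing the eigenvalue equation against the latter vector yields $J\le18g^2M^{-1/2}\mathcal C_n$. Therefore

$$\|T\chi\|\le18|g|M^{-1/2}\sqrt{\mathcal C_n},\qquad\|\chi\|^2\le18g^2M^{-3/2}\mathcal C_n. \tag{14}$$

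For one sufficiently large $M$, this gives $\sqrt{\mathcal C_n}\le\|TP\|+\frac12\sqrt{\mathcal C_n}$. Hence the contacts are bounded. For all $M$ we then have $\|T\chi\|=O(M^{-1/2})$ and $\|\chi\|^2=O(M^{-3/2})$.

*Rational $\eta$.* Take $M\ge M_0$. For a density-one set of $n$, the level $\varepsilon_n$ is $2M$-isolated. It is then the only free level in the window. Testing the eigenvalue equation against $P\Psi_n$ gives

$$\Delta_n\|P\Psi_n\|^2=\langle TP\Psi_n,T\Psi_n\rangle=\mathcal C_n+O(M^{-1/2}).$$

Letting $K\to\infty$ and then $M\to\infty$ proves (a) in this case.

*Irrational $\eta$.* Write $PT^\dagger TP=P+W$. The matrix $W$ is supported on irregular states, and $\|W\|\le18M^{1/2}$. Let $w_n$ be the squared norm of the component of $\Psi_n$ on the irregular states of energy $\le E_K+M$. Bessel's inequality and Eq. (9) give, for fixed $M$,

$$\sum_{n\le K}w_n\le I(E_K+M)=o(K).$$

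By Eq. (14),

$$\mathcal C_n=1+O(M^{-1/2})+O(M^{1/2}w_n).$$

Since $\Delta_n\to1$ in the mean by Theorem 1, the same order of limits proves (a).

*Part (b).* Projecting the eigenvalue equation onto the window gives

$$P(H_0+g-E_n)\Psi_n=-gW\Psi_n-gPT^\dagger T\chi .$$

The squared norm of the right side is $O(Mw_n+M^{-1/2})$.

Fix $s>0$. By Eq. (12) and Theorem 1, all but a fraction $O(s)+o(1)$ of the indices $n\le K$ satisfy two conditions: $\varepsilon_n$ is $2s$-isolated, and $|E_n-\varepsilon_n-g|\le s$. For these indices, every free state other than $\psi_n$ has $|\varepsilon_u+g-E_n|\ge s$. Hence

$$1-|\langle\psi_n,\Psi_n\rangle|^2\le\|\chi\|^2+s^{-2}\,O(Mw_n+M^{-1/2}).$$

Average over $n\le K$, and let $K\to\infty$, $M\to\infty$ and $s\to0$ in this order. ∎

For Diophantine ratios, almost every highly excited probability density is thus close in $L^1$ to the pattern $4\sin^2(i\pi x_1)\sin^2(j\pi x_2)$. This includes the irrational ratios used as non-integrable training examples in Ref. [6]. Asymptotically, those states are products of two standing waves and not random superpositions of plane waves.

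## IV. Conclusion

We have determined the high-energy spectrum of two contact-interacting atoms in a box for all mass ratios. The variance of the level shifts, or equally of the contacts, is $1$ for equal masses, $1/(2q)$ for every other rational ratio, and $0$ for irrational ratios. Any threshold between $1/6$ and $1/4$ selects exactly $\eta=1,1/3,3$, at every nonzero coupling. The reason is that only for these ratios do the resonant collision chains close into cycles. At other rational ratios they break into open paths, and at irrational ratios they are absent.

The line $\omega=0$ does not survive the high-energy limit. At fixed coupling, the spacing statistics are governed by the arithmetic of $\eta$, whether or not the model is solvable.

These statements are asymptotic and are not uniform in $\eta$. For $g=20$ and $K\le5000$, the quantity $g^2K^{-1/2}$ in Eq. (7) exceeds 5, so the histograms of Ref. [6] at that coupling lie outside the regime described here. We have not treated couplings beyond $K^{1/4}$ or proved that this exponent is optimal. Nor do we claim the exponential nearest-neighbor law for Diophantine ratios. By Theorem 3(b), that law holds for the interacting atoms exactly when it holds for the free rectangle, which is the Berry–Tabor conjecture [1] for that billiard.
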